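\documentclass[leqno]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\d{\partial}
\def\dn{\partial_\nu}
\def\eps{\varepsilon}
\newcommand{\meq}{m_{\rm eq}}
\newcommand{\hd}{h_{\rm d}}
\newcommand{\hext}{h_{\rm ext}}
\newcommand{\Clin}{C_{\rm lin}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}

\begin{document}

\title{Slowly driven ferromagnets: a short proof of the asymptotics
of the 2-scale Landau-Lifshitz model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.}
Dumas and Labb\'e proved that, in space dimension 3, strong solutions of
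the Landau-Lifshitz equation with a slowly varying applied field follow
any attracting branch of equilibria which satisfies a linear dissipation
condition in $H^2$. We give a short proof of their theorem. Tested on
oscillating fields, the dissipation condition forces the total field at
equilibrium to be a positive multiple of the magnetization. The physical
energy is then a Lyapunov function, and the only other tool needed is the
inverse function theorem, on bounded intervals of the fast time.
The argument also gives a rate of convergence.

\tableofcontents

\section{Introduction}
\label{sec:intro}

Under a slowly varying magnetic field, a ferromagnet is expected to stay
close to a stable equilibrium as long as this equilibrium persists, and
then to jump to another one. This is the usual picture of a hysteresis
loop. One may build this behaviour into the model, by means of hysteresis
operators (see Visintin \cite{Visintin}) or of an extra term in the
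Landau-Lifshitz equation (see Carbou, Efendiev and Fabrie \cite{CEF}).
One may also look for it in the unmodified equation, when the ratio $\eps$
of the relaxation time to the time scale of the field goes to zero.
Starynkevitch took the second approach for the space-independent
equation; we refer to \cite{DL} for an account.

In \cite[Theorem 2.1]{DL}, Dumas and Labb\'e justify the first half of
this picture for the full three-dimensional system. Their proof, the only
one we know of, rests on two families of nonlinear $H^2$ estimates. The
first is carried out on Galerkin approximations, across an initial layer
of length of order $\eps\ln(1/\eps)$. The second controls the distance
to the equilibrium afterwards, thanks to a dissipation assumption.

The purpose of this paper is to prove the same theorem, under the same
assumptions, without either family of estimates. The main observation is
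that the dissipation assumption implies a pointwise inequality: the
Lagrange multiplier associated with the constraint $|m|=1$ is positive.
Hence the equilibrium minimizes the energy, and the ordinary energy
identity governs the long-time behaviour. The initial layer then needs
no separate analysis. We use no Galerkin scheme and no local existence
theorem, and the only $H^2$ energy estimate concerns a linear equation.

Several ingredients are borrowed. The division into an initial layer and
a slow phase goes back to Tikhonov \cite{Tikhonov}. The parabolic form of
the equation, and the recovery of the constraint from it, are as in Carbou
and Fabrie \cite{CF}. Huber \cite[Section 3]{Huber} constructs solutions
near a minimizer by the implicit function theorem, and our
Lemma~\ref{lem:perturb} is a variant of his result, near an arbitrary
solution. The expansion \eqref{eq:expansion} of the energy is a standard
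device for sphere-valued maps; for constant equilibria in ellipsoids, it
appears in \cite[Section 3.2]{DL}. Finally, oscillating test functions
are the classical way to derive ellipticity from G{\aa}rding's inequality.
We have not seen their consequence here, Lemma~\ref{lem:sign}, stated
before.

\section{Statement of the results}
\label{sec:result}

Fix $\alpha>0$ and a bounded open set $\Omega\subset\R^3$ with smooth
boundary. The magnetization $m^\eps(t,x)\in S^2$ solves
\begin{equation}\label{eq:ll}
\left\{
\begin{aligned}
&\eps\d_t m^\eps = m^\eps\wedge h_T(t,m^\eps)
-\alpha\, m^\eps\wedge\big(m^\eps\wedge h_T(t,m^\eps)\big)
\quad\text{in }\Omega,\\
&\dn m^\eps=0\ \text{ on }\d\Omega,\qquad m^\eps(0)=m_0,
\end{aligned}
\right.
\end{equation}
with the total field
$$
h_T(t,m)=\Delta m+\hd(m)+\hext(t).
$$
The demagnetizing field $\hd(m)\in L^2(\R^3)$ is determined by
$\mathop{\rm curl}\hd(m)=0$ and $\mathop{\rm div}(\hd(m)+\overline m)=0$,
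where $\overline m$ extends $m$ by zero.

Function spaces are taken over $\Omega$ unless otherwise stated. We write
$(\cdot\mid\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of
$L^2$. For $k\ge2$, $H^k_N$ is the space of $u\in H^k$ with $\dn u=0$ on
$\d\Omega$, and $H^2_N(\Omega,S^2)$ is the set of $u\in H^2_N$ with
$|u|\equiv1$. As in \cite[Sections 4.2 and 6.1]{DL}, the $H^2$ scalar
product is
$$
(u\mid v)_{H^2}=(u\mid v)+(\Delta u\mid\Delta v).
$$
On $H^2_N$ we use the associated norm, which is equivalent to the usual one.

Given $m=\meq(t)$ and $g=\hd(m)+\hext(t)$, the linearized operator of
\cite{DL} is
\begin{equation}\label{eq:defL}
\begin{split}
\cL(t)\delta={}&\alpha|\nabla m|^2\delta
+2\alpha(\nabla m\cdot\nabla\delta)m
+\delta\wedge h_T(t,m)+m\wedge\big(\Delta\delta+\hd(\delta)\big)\\
&-\alpha\,\delta\wedge(m\wedge g)-\alpha\, m\wedge(\delta\wedge g)
-\alpha\, m\wedge\big(m\wedge\hd(\delta)\big).
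\end{split}
\end{equation}

\begin{theorem}\label{th:main}
Let $T>0$, and let $\hext\in C^1([0,T],C^\infty(\R^3))$ be bounded,
together with its derivatives. Suppose that
$\meq\in C^1([0,T],H^2_N(\Omega,S^2))$ and $m_0\in H^2_N(\Omega,S^2)$
have the following properties.
\begin{itemize}
\item[(i)] For every $t\in[0,T]$, $\meq(t)\wedge h_T(t,\meq(t))=0$ in $\Omega$.
\item[(ii)] Problem \eqref{eq:ll}, with $\eps=1$ and with $\hext$ frozen at
$\hext(0)$, has a solution $n_0\in C([0,\infty),H^2_N(\Omega,S^2))$ such that
$\nabla\Delta n_0\in L^2((0,\infty)\times\Omega)$ and
$n_0(\tau)\to\meq(0)$ in $H^2$ as $\tau\to\infty$.
\item[(iii)] There are $\Clin,\eta>0$ such that
$$
\big(\cL(t)\delta(t)\mid\delta(t)\big)_{H^2}\le-\Clin\|\delta(t)\|_{H^2}^2
\quad\text{for all } t\in[0,T],
$$
whenever $\delta\in C([0,T],H^\infty)$ satisfies $|\meq+\delta|\equiv1$,
$\dn\delta=\dn\Delta\delta=0$ on $\d\Omega$, and
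$\sup_t\|\delta(t)\|_{H^2}\le\eta$.
\end{itemize}
Then there are $\eps_0,\gamma,C>0$ such that, for $0<\eps<\eps_0$, problem
\eqref{eq:ll} has a unique solution $m^\eps\in C([0,T],H^2_N(\Omega,S^2))$, and
\begin{equation}\label{eq:rate}
\|m^\eps(t)-\meq(t)\|_{H^2}\le C\big(e^{-\gamma t/\eps}+\eps\big)
\quad\text{for all } t\in[0,T].
\end{equation}
In particular, $m^\eps\to\meq$ in $L^2((0,T),H^2)\cap C([t,T],H^2)$
as $\eps\to0$, for each $t\in(0,T)$.
\end{theorem}

Apart from the rate \eqref{eq:rate}, this is \cite[Theorem 2.1]{DL}.
The proof, in Section~\ref{sec:proof}, has two steps. Continuous dependence
on the field brings $m^\eps$ close to $\meq$ in a time of order $\eps$.
We then advance by time steps of length $\eps$. At each step, continuous
dependence extends the solution, and the loss of energy controls its $H^2$
distance to $\meq$ at the end of the step. Assumption (iii) is applied only
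to compactly supported perturbations. We therefore never need
$m^\eps-\meq$ to be smooth, or to satisfy a second boundary condition.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Some functional analysis}
\label{sec:functional}

We shall use the following standard facts.

The field $\hd(u)$ is obtained from $\overline u$ by the Fourier multiplier
$-\zeta\otimes\zeta/|\zeta|^2$. Thus $\hd$ is bounded, symmetric and
non-positive on $L^2(\Omega)$. It is also bounded from $H^1(\Omega)$ to
$H^1(\Omega)$, see \cite[Lemma 2.3]{CF}.

We have $H^1\subset L^6$ and $H^2\subset L^\infty$, and multiplication is
continuous from $H^2\times H^k$ to $H^k$ for $k=1,2$. For $u\in H^2_N$,
elliptic regularity \cite{ADN} gives
$$
\|u\|_{W^{2,3}}\le C(\|u\|_{H^2}+\|\Delta u\|_{L^3}),\qquad
\|u\|_{H^3}\le C(\|u\|_{H^2}+\|\nabla\Delta u\|).
$$

For $\ell>0$, set
$$
X=L^2((0,\ell),H^3_N)\cap H^1((0,\ell),H^1),\qquad Y=L^2((0,\ell),H^1).
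$$
Expansion in Neumann eigenfunctions shows that $X$ embeds in
$C([0,\ell],H^2_N)$, that
\begin{equation}\label{eq:chain}
\frac12\frac{\rm d}{{\rm d}\tau}\|w\|_{H^2}^2
=(\d_\tau w\mid w)-(\nabla\d_\tau w\mid\nabla\Delta w)
\quad\text{for } w\in X,
\end{equation}
and that $w\mapsto(\d_\tau w-\alpha\Delta w,w(0))$ is an isomorphism from
$X$ onto $Y\times H^2_N$.

If $|u|\equiv1$, then $u\cdot\Delta u=-|\nabla u|^2$. Hence, in the fast
time $\tau=t/\eps$, the Landau-Lifshitz equation with applied field
$h(\tau)$ takes the form
\begin{equation}\label{eq:parab}
\d_\tau u-\alpha\Delta u=\cF(u,h),\qquad \dn u=0\ \text{ on }\d\Omega,
\end{equation}
where
$$
\cF(u,h)=u\wedge\Delta u+\alpha|\nabla u|^2u+u\wedge(\hd(u)+h)
-\alpha\, u\wedge\big(u\wedge(\hd(u)+h)\big).
$$
The next lemma, proved in Section~\ref{sec:proofperturb}, provides all the
solutions we need.

\begin{lemma}\label{lem:perturb}
For all $\ell,R>0$, there are $r,K>0$ with the following property.
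Let $h,h_0\in C([0,\ell],H^1)$, and let $n\in X$ solve \eqref{eq:parab} with
the field $h_0$. Assume that $\|n\|_X\le R$ and $\sup_\tau\|h\|_{H^1}\le R$.
If $u_0\in H^2_N(\Omega,S^2)$ and
$$
d:=\|u_0-n(0)\|_{H^2}+\sup_{[0,\ell]}\|h-h_0\|_{H^1}\le r,
$$
then \eqref{eq:parab} with the field $h$ has a solution $u\in X$ such that
$$
u(0)=u_0,\qquad |u|\equiv1,\qquad \sup_{[0,\ell]}\|u-n\|_{H^2}\le Kd.
$$
Moreover, on any time interval, a solution of \eqref{eq:parab} which is
continuous with values in $H^2_N(\Omega,S^2)$ is determined by its initial value.
\end{lemma}

\subsection{About equilibria}
\label{sec:equilibria}

In this section, we write $m=\meq(t)$ and $g=\hd(m)+\hext(t)$.
All bounds are uniform in $t\in[0,T]$.

\paragraph{Regularity.}
Assumption (i) says that $h_T(t,m)=\mu m$ for a scalar function
$\mu=\mu(t,x)$, the Lagrange multiplier. In other words,
\begin{equation}\label{eq:mu}
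\Delta m=\mu m-g,\qquad \mu=m\cdot g-|\nabla m|^2.
\end{equation}

\begin{lemma}\label{lem:reg}
The functions $m$ and $\mu$ are bounded in $H^3$ and in $H^1$, respectively,
and are smooth inside $\Omega$. For every $k$,
$\meq\in C([0,T],H^k_{\rm loc})$.
\end{lemma}

\begin{proof}
Since $g$ is bounded in $H^1$ and $\nabla m$ in $L^6$, \eqref{eq:mu} bounds
$\Delta m$ in $L^3$, hence $m$ in $W^{2,3}$. This bounds $|\nabla m|^2$,
$\mu$ and $\Delta m$ in $H^1$, hence $m$ in $H^3$. Inside $\Omega$, we have
$\Delta\hd(m)=-\nabla\mathop{\rm div}m$. So a bound on $m$ in
$H^k_{\rm loc}$, $k\ge3$, gives one on $g$ in $H^k_{\rm loc}$, on $\mu$ in
$H^{k-1}_{\rm loc}$, and on $m$ in $H^{k+1}_{\rm loc}$. Continuity in time
follows by interpolation.
\end{proof}

\paragraph{The dissipation property.}
We use Assumption (iii) only through the following consequence, which is
proved in Section~\ref{sec:proofsign}.

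\begin{lemma}\label{lem:sign}
We have $\mu\ge\Clin/\alpha$ on $[0,T]\times\Omega$.
\end{lemma}

\paragraph{Energy minimization.}
The micromagnetic energy is
$$
\cE(t,u)=\frac12\|\nabla u\|^2-\frac12(\hd(u)\mid u)-(\hext(t)\mid u).
$$
Its $L^2$ gradient at $u\in H^2_N$ is $-h_T(t,u)$.

\begin{lemma}\label{lem:energy}
There are $\rho,C_1>0$ such that, if $u\in H^2_N(\Omega,S^2)$ and
$y:=\|u-m\|_{H^2}\le\rho$, then
$$
0\le\cE(t,u)-\cE(t,m)\le C_1y^2
\qquad\text{and}\qquad
y\le C_1\|u\wedge h_T(t,u)\|.
$$
\end{lemma}

\begin{proof}
Set $\delta=u-m$ and $A=\mu-\Delta-\hd$. Since $|u|=|m|=1$, we have
$u\cdot\delta=-m\cdot\delta=|\delta|^2/2$. Using $h_T(t,m)=\mu m$, we get the
exact identities
\begin{equation}\label{eq:expansion}
\cE(t,u)-\cE(t,m)=\frac12(A\delta\mid\delta),\qquad
h_T(t,u)=\mu u-A\delta.
\end{equation}
By Lemma~\ref{lem:reg}, $\|A\delta\|\le Cy$. By Lemma~\ref{lem:sign} and the
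sign of $\hd$,
\begin{equation}\label{eq:coercive}
(A\delta\mid\delta)\ge c\|\delta\|_{H^1}^2
\end{equation}
for some $c>0$. This proves the first claim.

Let $D=\|u\wedge h_T(t,u)\|=\|u\wedge A\delta\|$. Splitting $A\delta$ and
$\delta$ into their components orthogonal and parallel to $u$, we find
$$
c\|\delta\|_{H^1}^2\le(u\wedge A\delta\mid u\wedge\delta)
+\frac12\big(u\cdot A\delta\mid|\delta|^2\big)\le Dy+Cy^3.
$$
The two components of $\Delta\delta$ are given by
\begin{align*}
u\wedge\Delta\delta&=-u\wedge A\delta+u\wedge(\mu\delta-\hd(\delta)),\\
u\cdot\Delta\delta&=|\nabla m|^2-|\nabla u|^2-\delta\cdot\Delta m
=-2\nabla m\cdot\nabla\delta-|\nabla\delta|^2-\delta\cdot\Delta m.
\end{align*}
As $\nabla m$ is bounded in $L^\infty$, and $\mu$ and $\Delta m$ in $L^3$, this
gives $\|\Delta\delta\|\le D+C\|\delta\|_{H^1}+Cy^2$. Altogether,
$y^2\le C(D^2+Dy+y^3+y^4)$, and the second claim follows if $\rho$ is small.
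\end{proof}

\begin{remark}
By \eqref{eq:expansion} and \eqref{eq:coercive}, Assumption (iii) forces
$\meq(t)$ to be the unique global minimizer of the energy. However, our proof
needs \eqref{eq:coercive} only for small $y$. For this it suffices that
$(Av\mid v)\ge c'\|v\|_{H^1}^2$ for all $v\in H^2_N$ with $v\cdot m=0$, with
$c'>0$ independent of $t$. Indeed, $v=\delta+\frac12|\delta|^2m$ is such a field,
and $\|v-\delta\|_{H^1}\le Cy\|\delta\|_{H^1}$. So Theorem~\ref{th:main} also
holds with this weaker condition in place of (iii), that is, for branches of
uniformly nondegenerate local minimizers.
\end{remark}

\section{Proof of Theorem~\ref{th:main}}
\label{sec:proof}

We extend $\hext$ and $\meq$ to $t>T$ by their values at $T$. They remain
Lipschitz in time, with values in $H^1$ and in $H^2_N$ respectively. Uniqueness of
$m^\eps$ is part of Lemma~\ref{lem:perturb}. Wherever $m^\eps$ is defined, we set
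$$
y(t)=\|m^\eps(t)-\meq(t)\|_{H^2},\qquad
E(t)=\cE(t,m^\eps(t))-\cE(t,\meq(t)).
$$

\subsection{First step: the initial layer}

Fix $\ell>0$. By (ii), $n_0\in L^2((0,\ell),H^3_N)$. Equation \eqref{eq:parab} and
the product rules of Section~\ref{sec:functional} then give $\d_\tau n_0\in Y$,
so that $n_0\in X$. Apply Lemma~\ref{lem:perturb} with $n=n_0$, $u_0=m_0$,
$h_0=\hext(0)$ and $h(\tau)=\hext(\eps\tau)$. Here $d\le C\ell\eps$. Hence, for
$\eps$ small, $m^\eps$ exists on $[0,\ell\eps]$, and
\begin{equation}\label{eq:layer}
y(\eps\tau)\le\|n_0(\tau)-\meq(0)\|_{H^2}+C_\ell\,\eps
\quad\text{for }0\le\tau\le\ell.
\end{equation}

\subsection{Second step: following the slow dynamics}

The constants introduced below do not depend on $\eps$, nor on the number $\ell$
of the first step.

\paragraph{Extending the solution.}
Suppose that $m^\eps$ exists up to some time $s$. Apply Lemma~\ref{lem:perturb} on
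an interval of length $1$, with the stationary solution $n\equiv\meq(s)$,
$u_0=m^\eps(s)$, $h_0=\hext(s)$ and $h(\tau)=\hext(s+\eps\tau)$. Here
$d\le y(s)+C\eps$, and by Lemma~\ref{lem:reg} we may take $R$ independent of $s$.
Since $\meq$ is Lipschitz, we obtain $r_1,K_1>0$ such that, if
$y(s)+\eps\le r_1$, then $m^\eps$ exists up to time $s+\eps$, and
\begin{equation}\label{eq:step}
y(t)\le K_1(y(s)+\eps)\quad\text{for } s\le t\le s+\eps.
\end{equation}

\paragraph{The energy identity.}
Since $\d_t\meq$ is orthogonal to $h_T(t,\meq)=\mu\meq$, equation \eqref{eq:ll} gives
$$
\eps E'=-\alpha\|m^\eps\wedge h_T(t,m^\eps)\|^2
-\eps\,(m^\eps-\meq\mid\d_t\hext).
$$
By Lemma~\ref{lem:energy} and Young's inequality, there is $c>0$ such that
\begin{equation}\label{eq:dissip}
\eps E'\le-cy^2+C\eps^2\quad\text{as long as } y\le\rho.
\end{equation}

\paragraph{Contraction over one time step.}
Set $\sigma=\min(r_1,\rho)/(K_1+1)$, and suppose that $y(s)+\eps\le\sigma$.
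By \eqref{eq:step}, we have $y(t)+\eps\le\min(r_1,\rho)$ for all
$t\in[s,s+\eps]$. So \eqref{eq:dissip} holds on this interval. Also, by uniqueness,
we may apply \eqref{eq:step} starting from any such $t$, which yields
$$
y(s+\eps)^2\le2K_1^2\big(y(t)^2+\eps^2\big).
$$
Insert this in \eqref{eq:dissip}, and take the mean over $[s,s+\eps]$.
With $\kappa=c/(2K_1^2)$, we get
$$
E(s+\eps)+\kappa\,y(s+\eps)^2\le E(s)+C\eps^2.
$$
Let $V=E+\kappa y^2$. Since $0\le E\le C_1y^2$, the function $V$ is comparable to
$y^2$, and $E\le e^{-2\gamma}V$, where $\gamma>0$ is defined by
$e^{-2\gamma}=C_1/(C_1+\kappa)$. Thus
\begin{equation}\label{eq:contraction}
V(s+\eps)\le e^{-2\gamma}V(s)+C\eps^2.
\end{equation}

\paragraph{Conclusion.}
Let $t_k=(\ell+k)\eps$. Iterating \eqref{eq:contraction}, we find $M\ge1$ such that,
if $y(t_j)+\eps\le\sigma$ for all $j<k$, then $m^\eps$ exists up to time $t_k$ and
\begin{equation}\label{eq:iterate}
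y(t_k)+\eps\le M\big(e^{-\gamma k}y(t_0)+\eps\big).
\end{equation}
Now use (ii) to choose $\ell$ such that
$\|n_0(\ell)-\meq(0)\|_{H^2}\le\sigma/(2M)$. By \eqref{eq:layer}, we have
$M(y(t_0)+\eps)\le\sigma$ for $\eps$ small. By induction, $m^\eps$ exists for all
time, and \eqref{eq:iterate} holds for all $k$. Estimate \eqref{eq:rate} follows from
\eqref{eq:layer} on $[0,t_0]$, and from \eqref{eq:step} and \eqref{eq:iterate} on
each $[t_k,t_{k+1}]$.
\hfill$\square$

\section{Appendix}
\label{sec:appendix}

\subsection{The sign of the multiplier: proof of Lemma~\ref{lem:sign}}
\label{sec:proofsign}

Fix $t$, and write $m=\meq(t)$, $\mu=\mu(t)$ and $\cL=\cL(t)$. We call a field
$v\in C_c^\infty(\Omega)$ \emph{tangent} if $v\cdot m\equiv0$.

\paragraph{Reduction to tangent fields.}
Given a real tangent field $v$, let $R_s(x)$ be the exponential of the
skew-symmetric map $a\mapsto s\,(m(x)\wedge v(x))\wedge a$. This is a rotation,
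equal to the identity outside the support of $v$. By Lemma~\ref{lem:reg},
$\delta_s=R_s\meq-\meq$ is therefore admissible in (iii) for small $s$. Moreover,
$\delta_s(t)/s$ tends to $(m\wedge v)\wedge m=v$ in every $H^k$ as $s\to0$.
Divide (iii) by $s^2$, let $s\to0$, and integrate by parts. We get
\begin{equation}\label{eq:tangent}
\re\,(\cL v\mid v+\Delta^2v)\le-\Clin\|\Delta v\|^2.
\end{equation}
Adding the inequalities for the real and imaginary parts, we see that
\eqref{eq:tangent} also holds for complex tangent fields, with the Hermitian product.

For tangent $v$, we have $v\wedge(m\wedge g)=(v\cdot g)m$ and
$m\wedge(v\wedge g)=(m\cdot g)v$. Also, \eqref{eq:mu} and $\Delta(m\cdot v)=0$ give
$2\nabla m\cdot\nabla v-v\cdot g=-m\cdot\Delta v$. Hence \eqref{eq:defL} becomes
\begin{equation}\label{eq:Ltangent}
\begin{split}
\cL v={}&-\mu\,(\alpha v+m\wedge v)
+\big[m\wedge\hd(v)-\alpha\,m\wedge(m\wedge\hd(v))\big]\\
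&-\alpha(m\cdot\Delta v)m+m\wedge\Delta v.
\end{split}
\end{equation}

\paragraph{Oscillating fields.}
Take $v=e^{iN\xi\cdot x}z$, where $\xi\in S^2$ and $z$ is a real tangent field.
With $\d_\xi=\xi\cdot\nabla$, we have
\begin{align*}
e^{-iN\xi\cdot x}\Delta v&=Z:=-N^2z+2iN\d_\xi z+\Delta z,\\
e^{-iN\xi\cdot x}\Delta^2v&=-N^2Z+2iN\d_\xi Z+\Delta Z
=N^4z-4iN^3\d_\xi z+O(N^2).
\end{align*}
Divide \eqref{eq:tangent} by $N^4$, and let $N\to\infty$. The right-hand side tends
to $-\Clin\|z\|^2$, and $(\cL v\mid v)=O(N^2)$ does not contribute. We examine the
contributions of the four terms of \eqref{eq:Ltangent} to
$\lim N^{-4}\re\,(\cL v\mid\Delta^2v)$.

The first term gives $-\alpha\int_\Omega\mu|z|^2$.

By the Fourier representation of $\hd$ and dominated convergence,
$e^{-iN\xi\cdot x}\hd(v)$ tends to $-(\xi\cdot z)\xi$ in $L^2$. So the second term
gives at least $-(1+\alpha)\int_\Omega|m\wedge\xi|\,|z|^2$.

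Since $m\cdot z=0$, the leading terms of $m\cdot\Delta v$ and $m\cdot\Delta^2v$ have
amplitudes $2iN\,m\cdot\d_\xi z$ and $-4iN^3\,m\cdot\d_\xi z$. So the third term
gives $8\alpha\|m\cdot\d_\xi z\|^2\ge0$.

For the fourth term, write $Z=a+ib$, with $a=-N^2z+\Delta z$ and $b=2N\d_\xi z$.
Since $\re\,(m\wedge Z\mid Z)=0$ and $(m\wedge\d_\xi z\mid\d_\xi z)=0$,
\begin{align*}
\re\,(m\wedge\Delta v\mid\Delta^2v)
&=(m\wedge a\mid\Delta a-2N\d_\xi b)+(m\wedge b\mid\Delta b+2N\d_\xi a)\\
&=N^4Q(z)+O(N^2),
\end{align*}
where $Q(z)=(m\wedge z\mid\Delta z+4\d_\xi^2z)$. Altogether,
\begin{equation}\label{eq:limit}
Q(z)+\int_\Omega\big(\Clin-\alpha\mu-(1+\alpha)|m\wedge\xi|\big)|z|^2\le0.
\end{equation}

\paragraph{Localization.}
The field $m\wedge z$ is tangent, with the same modulus as $z$. Since
$m\wedge(m\wedge z)=-z$ and $\Delta+4\d_\xi^2$ is symmetric, we have
$Q(m\wedge z)=-Q(z)$. Adding \eqref{eq:limit} for $z$ and for $m\wedge z$, we see
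that \eqref{eq:limit} holds without the term $Q(z)$. Given $x_0\in\Omega$, choose
$\xi=m(x_0)$ and $z=\chi\,m\wedge e$, where $e$ is a unit vector orthogonal to
$m(x_0)$, and $\chi\in C_c^\infty(\Omega)$ is not identically zero. As the support of
$\chi$ shrinks to $x_0$, continuity of $m$ and $\mu$ yields
$\Clin-\alpha\mu(x_0)\le0$.
\hfill$\square$

\subsection{Proof of the perturbation lemma~\ref{lem:perturb}}
\label{sec:proofperturb}

In the first two paragraphs, constants depend only on $\ell$, $R$, $\alpha$ and
$\Omega$. The product rules give
\begin{equation}\label{eq:products}
\|a\wedge\Delta b\|_{H^1}\le C\|a\|_{H^2}\|b\|_{H^3},\quad
\|(\nabla a\cdot\nabla b)c\|_{H^1}\le C\|a\|_{H^2}\|b\|_{H^3}\|c\|_{H^2}.
\end{equation}
The other terms of $\cF$ are products of $\hd(u)+h\in H^1$ with one or two factors
$u\in H^2$. Hence
$$
\Phi(u)=\big(\d_\tau u-\alpha\Delta u-\cF(u,h),\,u(0)\big)
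$$
is a continuous polynomial map of degree three from $X$ to $Y\times H^2_N$, whose
coefficients are bounded in norm by $C$. Also, the derivative of $\cF(\cdot,h)$ at $n$
has the form $w\mapsto n\wedge\Delta w+Bw$, where, by \eqref{eq:products},
$$
\|Bw\|_{H^1}\le C(1+\|n\|_{H^3})\|w\|_{H^2}
\quad\text{for almost every }\tau.
$$

\paragraph{The linear problem.}
For $\lambda\in[0,1]$ and $w\in X$, let
$$
f=\d_\tau w-\alpha\Delta w-\lambda(n\wedge\Delta w+Bw).
$$
Substitute for $\d_\tau w$ in \eqref{eq:chain}. Since $n\wedge\d_j\Delta w$ is
orthogonal to $\d_j\Delta w$, the term $n\wedge\Delta w$ contributes at most
$\|\nabla n\|_{L^\infty}\|\Delta w\|\,\|\nabla\Delta w\|$ to the last scalar product
there. Young's inequality gives
$$
\frac{\rm d}{{\rm d}\tau}\|w\|_{H^2}^2+\alpha\|\nabla\Delta w\|^2
\le C(1+\|n\|_{H^3}^2)\|w\|_{H^2}^2+C\|f\|_{H^1}^2.
$$
Gronwall's lemma bounds $w$ in $L^\infty_\tau H^2\cap L^2_\tau H^3$, and the equation
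then bounds $\d_\tau w$ in $Y$. Thus, uniformly in $\lambda$,
$$
\|w\|_X\le C\big(\|f\|_Y+\|w(0)\|_{H^2}\big).
$$
For $\lambda=0$, the map $w\mapsto(f,w(0))$ is an isomorphism. By the method of
continuity \cite[Theorem 5.2]{GT}, so is the map for $\lambda=1$, which is
$\Phi'(n)$. Its inverse has norm at most $C$.

\paragraph{Existence.}
The point $\Phi(n)=(\cF(n,h_0)-\cF(n,h),n(0))$ lies within $Cd$ of $(0,u_0)$.
Therefore, the map
$$
w\longmapsto w-\Phi'(n)^{-1}\big(\Phi(n+w)-(0,u_0)\big)
$$
moves $0$ by at most $Cd$. Its derivative vanishes at $0$ and its second derivative
is bounded on the unit ball, so it is $\frac12$-Lipschitz on a ball of fixed radius.
For $d$ small, it has a fixed point with $\|w\|_X\le2Cd$, and we set $u=n+w$.

\paragraph{The constraint.}
By \eqref{eq:parab}, $a=|u|^2-1$ solves
$\d_\tau a-\alpha\Delta a=2\alpha|\nabla u|^2a$, with $\dn a=0$ and $a(0)=0$. So
$\frac{\rm d}{{\rm d}\tau}\|a\|^2\le4\alpha\|\nabla u\|_{L^\infty}^2\|a\|^2$.
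Since $\nabla u\in L^2_\tau L^\infty$, Gronwall's lemma gives $a=0$.

\paragraph{Uniqueness.}
Let $u,\tilde u$ be two solutions with the same field and initial value, both
continuous with values in $H^2_N(\Omega,S^2)$, and let $w=u-\tilde u$. We have
$$
(u\wedge\Delta u-\tilde u\wedge\Delta\tilde u\mid w)=(u\wedge\Delta w\mid w)
=-\sum_j(\d_ju\wedge\d_jw\mid w).
$$
As $\nabla u$ and $\nabla\tilde u$ are bounded in $L^6$, both
$\sum_j\d_ju\wedge\d_jw$ and the remaining terms of $\cF(u,h)-\cF(\tilde u,h)$ are
bounded in $L^{3/2}$ by $C\|w\|_{H^1}$. Hence
$$
\frac12\frac{\rm d}{{\rm d}\tau}\|w\|^2+\alpha\|\nabla w\|^2
\le C\|w\|_{H^1}\|w\|_{L^3}\le C\|w\|_{H^1}^{3/2}\|w\|^{1/2},
$$
and $w=0$ by Young's inequality and Gronwall's lemma.
\hfill$\square$

\begin{thebibliography}{9}

\bibitem{ADN}
S.~Agmon, A.~Douglis and L.~Nirenberg.
Estimates near the boundary for solutions of elliptic partial differential
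equations satisfying general boundary conditions.~I.
\emph{Comm. Pure Appl. Math.} 12 (1959), 623--727.

\bibitem{CEF}
G.~Carbou, M.~Efendiev and P.~Fabrie.
Relaxed model for the hysteresis in micromagnetism.
\emph{Proc. Roy. Soc. Edinburgh Sect.~A} 139 (2009), 759--773.

\bibitem{CF}
G.~Carbou and P.~Fabrie.
Regular solutions for Landau-Lifschitz equation in a bounded domain.
\emph{Differential Integral Equations} 14 (2001), 213--229.

\bibitem{DL}
E.~Dumas and S.~Labb\'e.
Hysteresis for ferromagnetism: asymptotics of some 2-scale Landau-Lifshitz model.
arXiv:1109.4352 (2011).

\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger.
\emph{Elliptic partial differential equations of second order}.
Second edition, Springer, 1983.

\bibitem{Huber}
A.~Huber.
Periodic solutions for the Landau-Lifshitz-Gilbert equation.
arXiv:1006.4765 (2010).

\bibitem{Tikhonov}
A.~N. Tikhonov.
Systems of differential equations containing small parameters in the derivatives.
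\emph{Mat. Sbornik} 31(73) (1952), 575--586.

\bibitem{Visintin}
A.~Visintin.
\emph{Differential models of hysteresis}.
Springer, 1994.

\end{thebibliography}

\end{document}
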